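# A short proof of projective amalgamation for weld-division maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solecki proved that the weld-division maps between stellar subdivisions of a simplicial complex have the projective amalgamation property. We give a short, self-contained proof of the sharp form of his theorem, in which one of the two amalgamating maps is a composite of neat welds. We regard a map as a colouring of its domain, and show that every weld-division map is joined to the identity by a zigzag of colour-preserving welds. Amalgamation follows by lifting along the zigzag. We also give a short derivation of the two consequences for the projective Fraïssé limit.

## 1. Introduction

### Definitions

A *complex* is a family of finite sets, its *faces*, closed under taking subsets. We write $\sigma+x$ for $\sigma\cup\{x\}$, and $pr$ for a two-element set $\{p,r\}$. For a nonempty finite set $u$ and a new symbol $x$, the *starring* (stellar subdivision) of $X$ at $u$ is
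$$
Xu^x=\{\sigma : u\not\subseteq\sigma,\ \sigma\in X\}\ \cup\ \{\sigma+x : u\not\subseteq\sigma,\ \sigma\cup u\in X\}.
$$
If $u\notin X$, then $Xu^x=X$. The definition gives at once:

**(F)** A set not containing $x$ is a face of $Xu^x$ if and only if it is a face of $X$ and does not contain $u$.

A *word* is a string $u_1^{x_1}\cdots u_n^{x_n}$ of *letters*, applied to a complex from left to right. Superscripts are always fresh: $x_i$ is not a vertex of the initial complex, differs from the earlier superscripts, and lies in none of $u_1,\dots,u_i$. A word *avoids* a symbol if that symbol lies in none of its sets $u_i$. A list of sets is *downward* if no set in it contains an earlier one.

Fix a finite complex $\mathbf A$; infinite complexes are treated in Remark 8. An *object* is a complex obtained from $\mathbf A$ by finitely many starrings, with its vertices named arbitrarily. Each vertex carries a *support*. A vertex $v$ of $\mathbf A$ has $\operatorname{sp}(v)=\{v\}$, and the vertex created by starring $u$ has support $\operatorname{sp}(u)=\bigcup_{v\in u}\operatorname{sp}(v)$. *Isomorphisms* of objects must preserve supports; they are the "grounded isomorphisms" of [S]. All maps are given on vertices. The following notions are Solecki's [S, §§1, 2, 13].

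- **Welds.** For $p\in t\in X$, the *weld* $Xt^q\to X$ sends $q$ to $p$ and fixes the other vertices.
- **Division.** Given $f\colon B\to A$ and a nonempty face $s$ of $A$, star the faces $u$ of $B$ with $f(u)=s$ in downward order, obtaining $B'$. The *division* $sf\colon B'\to As^*$ sends every new vertex to $*$ and agrees with $f$ on the old vertices.
- **Neat welds.** Let $T$ be an upward closed family of nonempty faces of $X$. Star its members in downward order, obtaining $X'$. A *neat weld* $X'\to X$ fixes the old vertices and sends the new vertex of each $u\in T$ to some element of $u$. It is a composite of welds.

The choice of downward order does not matter (see the end of Section 2). The class $\mathcal D$ of *weld-division maps* is the smallest class that contains all welds and isomorphisms and is closed under composition and division. Let $\mathcal N\subseteq\mathcal D$ be the class of composites of neat welds, including the identities.

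**Theorem A** (Solecki). *For all $f'\colon B\to A$ and $g'\colon C\to A$ in $\mathcal D$, there are $f\colon D\to B$ in $\mathcal N$ and $g\colon D\to C$ in $\mathcal D$ with $f'f=g'g$.*

This is the main theorem of [S], Theorem 3.1, in its sharp form, Theorem 13.1. Theorem 8.1 there is the same statement for a full simplex, phrased in terms of sequences of sets.

### Previous work

To my knowledge, the only previous proof of Theorem A is the one in [S]. It develops a calculus of sequences of hereditarily finite sets and reduces amalgamation to a coinitiality theorem. That theorem rests on a long Main Lemma, which factors certain iterated divisions into "pure" weld-division maps. The argument occupies Sections 4–13 and two appendices. An earlier attempt for a smaller category [PS] has a gap, as explained in the introduction of [S].

### What is new

A *coloured object* is a pair $(X,\lambda)$, where $\lambda$ is any function on the vertices of an object $X$. Adjacent vertices may have the same colour. Let $\sim$ be the equivalence relation generated by
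$$
(Y,\lambda\pi)\sim(X,\lambda)\qquad\text{whenever $\pi\colon Y\to X$ is a weld or an isomorphism.}
$$
Thus we may star a face, giving the new vertex a colour that occurs on that face, and we may undo such a move. The new result is the following.

**Theorem B.** *If $f\colon B\to A$ is in $\mathcal D$, then $(B,f)\sim(A,\mathrm{id})$.*

Theorem B replaces the coinitiality theorem and the Main Lemma of [S]. It is much easier to prove, for two reasons. Moves can be undone, so only starrings of edges need to be considered. Also, all the vertices created by a division have the same colour, so up to $\sim$ only the minimal faces need to be starred, and in any order. What remains is one short computation, Proposition 6.

Several ingredients have precedents. The identities of Lemma 1 appear in [S, Theorems C.4 and C.5, Lemma 9.3], and Lemma 7 is [S, Lemma 10.2]; both get shorter proofs here. The induction in Lemma 3 adapts the treatment of pure divisions in [S, §11]. Reduction to edges goes back to Alexander [Al], and turning a zigzag into a span is the usual argument from the calculus of fractions [GZ].

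The proofs of Theorems A and B quote no outside result. In particular, they use neither the Alexander–Newman theorem nor the common stellar subdivision theorem of Adiprasito and Pak [AP].

## 2. Three identities

**Lemma 1.** *Let $X$ be an object, let $u,v$ be nonempty finite sets, and let $p\ne r$. For distinct symbols $x,y,z$ occurring in none of these, the following are equalities of objects.*

*(a)* $\ X\,u^x\,v^y\,((v\setminus u)+x)^z=X\,v^y\,u^x\,((u\setminus v)+y)^z$.

*(b)* $\ X\,v^y\,u^x=X\,u^x\,((v\setminus u)+x)^y$, *provided* $u\subseteq v$.

*(c)* $\ X\,(pr)^x\,(xr)^y=X\,(pr)^y\,(py)^x$.

*Proof.* A *weight* on $X$ is a function $\xi$ from symbols to nonnegative integers such that $\{w:\xi(w)>0\}$ is a face of $X$. Let the letter $u^x$ act on $\xi$ by subtracting $m=\min_u\xi$ at each element of $u$ and giving $x$ the value $m$. By the definition of starring, this maps the weights on $X$ bijectively onto the weights on $Xu^x$. The inverse adds the value at $x$ back to each element of $u$ and resets $x$ to $0$. So two words that act identically on the weights on $X$ produce the same complex.

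Given $\xi$, let $\alpha,\beta,\gamma$ be its minima on $u\setminus v$, $v\setminus u$, $u\cap v$, where $\min\emptyset=\infty$.

(a) The three letters on the left subtract, in turn,
$$
i=\min(\alpha,\gamma),\qquad j=\min(\beta,\gamma-i),\qquad k=\min(\beta-j,\,i).
$$
The final weight $\eta$ has values $i-k,\ j,\ k$ at $x,y,z$. Hence
$$
\begin{aligned}
\eta(x)+\eta(z)&=i=\min(\alpha,\gamma),\\
\eta(x)+\eta(y)+\eta(z)&=i+j=\min(\beta+i,\gamma)=\min(\alpha+\beta,\gamma),\\
\eta(y)+\eta(z)&=j+k=\min(\beta,i+j)=\min(\beta,\gamma).
\end{aligned}
$$
On all other symbols, $\eta=\xi-\eta(x)1_u-\eta(y)1_v-\eta(z)1_{u\cup v}$. These equations determine $\eta$, and they are symmetric under exchanging $(u,x,\alpha)$ with $(v,y,\beta)$.

(b) Both sides give $\eta(y)=\min(\beta,\gamma)$ and $\eta(x)=\gamma-\eta(y)$, with $\eta=\xi-\eta(x)1_u-\eta(y)1_v$ elsewhere.

(c) If $pr\notin X$, both sides equal $X$. Otherwise both replace the join of the edge $pr$ with its link by the join of the path $p,x,y,r$ with that link.

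The supports also agree. In (a) and (b), those of $x,y,z$ that are vertices have supports $\operatorname{sp}(u)$, $\operatorname{sp}(v)$, $\operatorname{sp}(u\cup v)$ respectively, on both sides. In (c), both new vertices have support $\operatorname{sp}(pr)$. ∎

Weights also show why the order is immaterial in the definitions of division and neat welds. Two downward lists of one family are related by transpositions of adjacent incomparable sets $u,v$. When their turn comes, $u\cup v$ is not a face: if it was one originally, it belongs to the family and has already been starred. So each weight has minimum $0$ on $u$ or on $v$, and the two letters commute.

## 3. Coloured moves

In this section and the next, every symbol carries a fixed colour, and we usually omit $\lambda$ from the notation. Call a letter $t^q$ *legal* if some $p\in t$ has the colour of $q$. Then $\sim$ is generated by colour-preserving isomorphisms and the relations $Xt^q\sim X$ for legal letters $t^q$.

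**Lemma 2** (Edges suffice). *The relation $\sim$ is generated by colour-preserving isomorphisms and legal starrings of edges.*

*Proof.* Let $\approx$ be the equivalence relation these generate. Let $p\in t\in X$, and let $q$ have the colour of $p$. We show $Xt^q\approx X$ by induction on $|t|$. For $|t|=1$ the weld is an isomorphism, and for $|t|=2$ there is nothing to prove. Otherwise choose an edge $e$ with $p\in e\subset t$, and give a fresh symbol $z$ the colour of $p$. By Lemma 1(b) and induction,
$$
Xt^q\approx Xt^qe^z=Xe^z((t\setminus e)+z)^q\approx Xe^z\approx X. \qquad ∎
$$

The next lemma allows a move in the middle of a word.

**Lemma 3** (Deletion). *If $p\in t$, the symbols $p$ and $q$ have the same colour, and the word $W$ avoids $p$ and $q$, then $Xt^qW\sim XW$.*

We refer to this as *deletion for the pair $(p,q)$*, and use it in both directions.

*Proof.* We use induction on the length of $W$, for all $X,t,p,q$ at once. For the empty word this is the definition of $\sim$. Let $W=u^xW'$, and give a fresh symbol $z$ the colour of $p$. Then $q\notin u$ and $p\in t\setminus u$, and $W'$ avoids $p,q,z$. Therefore
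$$
\begin{aligned}
X\,t^q\,u^x\,W'
&\sim X\,t^q\,u^x\,((u\setminus t)+q)^z\,W' &&\text{induction, for }(q,z)\\
&= X\,u^x\,t^q\,((t\setminus u)+x)^z\,W' &&\text{Lemma 1(a)}\\
&\sim X\,u^x\,t^q\,W' &&\text{induction, for }(p,z)\\
&\sim X\,u^x\,W' &&\text{induction, for }(p,q). \qquad ∎
\end{aligned}
$$

**Corollary 4.** *Let $t^q$ and $u^x$ be letters with $q\notin u$ and $x\notin t$.*

*(a) If $x$ and $z$ have the same colour and $W$ avoids both, then*
$$X\,t^q\,u^x\,((u\setminus t)+q)^z\,W\sim X\,u^x\,t^q\,W.$$

*(b) If $q$ and $x$ have the same colour and $W$ avoids both, then $X\,t^q\,u^x\,W\sim X\,u^x\,t^q\,W$.*

*Proof.* For (a), apply Lemma 1(a) and then deletion for $(x,z)$. For (b), give a fresh $z$ the colour of $q$ and $x$. Insert $((u\setminus t)+q)^z$ before $W$ on the left, using deletion for $(q,z)$, and apply (a). ∎

## 4. Proof of Theorem B

Fix a finite nonempty set $s$ of colours and a colour $*\notin s$. For a coloured object $X$, form $\Phi X$ by starring, in downward order, all faces whose set of colours is exactly $s$, and giving the new vertices the colour $*$. Call a set of symbols *rainbow* if the colouring maps it bijectively onto $s$.

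**Lemma 5.** *Let $L$ be a word whose sets are distinct rainbow sets of vertices of $X$ and include all rainbow faces of $X$. If all its superscripts have colour $*$, then $\Phi X\sim XL$.*

*Proof.* By (F), the letters of $L$ whose sets are not faces of $X$ do nothing, so we may discard them. Write $\Phi X=XM$. The sets of $M$ consist of vertices of $X$, and its superscripts all have the same colour. By Corollary 4(b), we may permute its letters without changing the $\sim$-class. After permuting and renaming superscripts, $M$ becomes $LM'$. Every set of $M'$ contains a rainbow face, which has already been starred. By (F), $M'$ does nothing. ∎

**Proposition 6.** *If $X\sim X'$, then $\Phi X\sim\Phi X'$.*

*Proof.* The construction $\Phi$ respects colour-preserving isomorphisms. By Lemma 2, we may therefore assume that $X'=Xt^q$, where $t=pr$ is an edge of $X$ and $q$ has the colour of $p$. Sort the rainbow faces of $X$ into three groups, any of which may be empty:

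1. the faces $u_1,\dots,u_k$ that contain $p$ but not $r$;
2. the faces $t\cup w_1,\dots,t\cup w_m$ that contain both, where $w_j\cap t=\emptyset$;
3. the faces that do not contain $p$.

Let $W$ be a word listing the third group. It avoids $p$ and $q$. Put $u_i'=(u_i\setminus t)+q$ and, for a set $e$,
$$
\begin{aligned}
U&=u_1^{x_1}\cdots u_k^{x_k},\\
U'&=u_1^{x_1}(u_1')^{z_1}\cdots u_k^{x_k}(u_k')^{z_k},\\
V(e)&=(e\cup w_1)^{y_1}\cdots(e\cup w_m)^{y_m}.
\end{aligned}
$$
All superscripts in these four words have colour $*$.

A rainbow face of $X'$ that does not contain $q$ belongs to group 1 or 3, by (F). If $\sigma+q$ is a rainbow face of $X'$ with $q\notin\sigma$, then $p\notin\sigma$ and $\sigma\cup t\in X$, so $\sigma+p$ belongs to group 1 or 2. Hence $\sigma+q$ is some $u_i'$ or some $qr\cup w_j$. Lemma 5 now gives
$$
\Phi X\sim X\,U\,V(pr)\,W,\qquad \Phi X'\sim X\,t^q\,U'\,V(qr)\,W.
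$$

Apply Corollary 4(a) to the last expression $k$ times. The $i$-th application moves $t^q$ past $u_i^{x_i}$ and removes $(u_i')^{z_i}$. With $Y=XU$, we obtain the first line below. Give a fresh symbol $z$ the colour of $p$. Then
$$
\begin{aligned}
\Phi X'&\sim Y\,(pr)^q\,V(qr)\,W\\
&\sim Y\,(pr)^q\,V(qr)\,(qr)^z\,W &&\text{deletion for }(q,z)\\
&= Y\,(pr)^q\,(qr)^z\,V(\{z\})\,W &&\text{Lemma 1(b), $m$ times}\\
&= Y\,(pr)^z\,(pz)^q\,V(\{z\})\,W &&\text{Lemma 1(c)}\\
&\sim Y\,(pr)^z\,V(\{z\})\,W &&\text{deletion for }(p,q)\\
&= Y\,V(pr)\,(pr)^z\,W &&\text{Lemma 1(b), $m$ times}\\
&\sim Y\,V(pr)\,W &&\text{deletion for }(p,z)\\
&\sim\Phi X.
\end{aligned}
$$
The three deletions are allowed because $W$ avoids $p,q,z$ and $V(\{z\})$ avoids $p,q$. ∎

**Proof of Theorem B.** Call a map $f\colon B\to A$ *good* if $(B,f)\sim(A,\mathrm{id})$. Welds and isomorphisms are good by definition.

Applying a function to all colours preserves $\sim$. So if $g\colon C\to B$ and $f\colon B\to A$ are good, then $(C,fg)\sim(B,f)\sim(A,\mathrm{id})$, and $fg$ is good.

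Finally, let $f$ be good and let $sf\colon B'\to As^*$ be a division of it. By Proposition 6,
$$
(B',sf)=\Phi(B,f)\sim\Phi(A,\mathrm{id})=(As^*,\mathrm{id}),
$$
so $sf$ is good. Hence every map in $\mathcal D$ is good. ∎

A weld $Xt^q\to X$ maps faces to faces, and every face is an image: a face $\sigma\supseteq t$ is the image of $(\sigma\setminus\{p\})+q$. So the family $\{\lambda(\sigma):\sigma\in X\}$ is invariant under $\sim$. Theorem B therefore also shows that every $f\colon B\to A$ in $\mathcal D$ is simplicial and maps the faces of $B$ onto the faces of $A$.

## 5. Proof of Theorem A

**Lemma 7** (Lifting). *Let $g\colon D\to X$ be in $\mathcal D$, and let $\pi\colon Xt^q\to X$ be a weld. Then $\pi h=g\nu$ for some neat weld $\nu\colon D'\to D$ and some $h\colon D'\to Xt^q$ in $\mathcal D$.*

*Proof.* Put $p=\pi(q)$. List the faces of $X$ containing $t$ downward, as $t_1,\dots,t_n=t$, and let $T_i=\{u\in D:g(u)=t_i\}$. Divide $g$ successively by $t_1,\dots,t_n$.

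At every stage, the map agrees with $g$ on old vertices and sends new vertices to new vertices. For $j<i$, the set $t_i$ does not contain $t_j$, so no member of $T_i$ contains a member of $T_j$. By (F), when the turn of $t_i$ comes, it is still a face, and the faces mapped onto it are exactly the members of $T_i$. We thus obtain a map in $\mathcal D$,
$$
\tilde g\colon D'\to X\,t_1^{y_1}\cdots t_{n-1}^{y_{n-1}}\,t^q,
$$
where $D'$ results from starring, in downward order, the upward closed family
$$T=T_1\cup\dots\cup T_n=\{u\in D:g(u)\supseteq t\}.$$

By Lemma 1(b), the codomain of $\tilde g$ equals
$$
X\,t^q\,((t_1\setminus t)+q)^{y_1}\cdots((t_{n-1}\setminus t)+q)^{y_{n-1}}.
$$
So sending every $y_i$ to $q$ defines a composite of welds $\rho$ from this object to $Xt^q$. Put $h=\rho\tilde g$. Let $\nu$ be a neat weld that sends the new vertex of each $u\in T$ to an element of $u\cap g^{-1}(p)$. Both $\pi h$ and $g\nu$ agree with $g$ on the old vertices and send all new vertices to $p$. ∎

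**Proof of Theorem A.** By Theorem B, $(B,f')\sim(A,\mathrm{id})\sim(C,g')$. So there is a chain of coloured objects
$$
(B,f')=(X_0,\lambda_0),\ (X_1,\lambda_1),\ \dots,\ (X_n,\lambda_n)=(C,g')
$$
in which consecutive terms are joined by a colour-preserving weld or isomorphism, in one direction or the other. We construct $f_i\colon D_i\to B$ in $\mathcal N$ and $g_i\colon D_i\to X_i$ in $\mathcal D$ with
$$f'f_i=\lambda_ig_i.$$
Start with $f_0=g_0=\mathrm{id}_B$.

If the next step is a weld or isomorphism $\pi\colon X_i\to X_{i+1}$ with $\lambda_i=\lambda_{i+1}\pi$, take $f_{i+1}=f_i$ and $g_{i+1}=\pi g_i$.

Otherwise it is a weld $\pi\colon X_{i+1}\to X_i$ with $\lambda_{i+1}=\lambda_i\pi$. Lemma 7 gives $\pi h=g_i\nu$ with $\nu$ neat and $h\in\mathcal D$. Take $f_{i+1}=f_i\nu$ and $g_{i+1}=h$. Then
$$f'f_{i+1}=\lambda_ig_i\nu=\lambda_i\pi h=\lambda_{i+1}g_{i+1}.$$

The maps $f=f_n$ and $g=g_n$ prove the theorem. ∎

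**Remark 8** (Infinite complexes). Finiteness of $\mathbf A$, which is also assumed in [S, §13], is needed only to make upward closed families finite. For arbitrary $\mathbf A$, Theorem A holds with $f$ a composite of welds. Indeed, all maps in $\mathcal D$ are finite-to-one, and Sections 3 and 4 apply unchanged to colourings with finite colour classes. In Lemma 7, take $h=tg$, and let $\nu$ send the new vertex of each $u$ with $g(u)=t$ into $u\cap g^{-1}(p)$.

## 6. The projective Fraïssé limit

For completeness, we deduce the other two main results of [S], Theorems 3.2 and 3.3, with the refinement in Theorem 15.1. Here $\mathbf A$ is finite. Relate two vertices of an object by $R$ if they lie in a common face.

We recall the general framework ([IS]; see [K] and [S, Appendix A.2] for the categorical form). A countable category of finite reflexive graphs and edge-surjective homomorphisms is a *projective Fraïssé class* if it has amalgamation and any two objects receive morphisms from a common object. An inverse sequence $(A_n)$ with bonding morphisms $\pi^m_n\colon A_m\to A_n$ is *generic* if:

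1. every object receives a morphism from some $A_n$;
2. for all morphisms $f\colon A_n\to A$ and $g\colon B\to A$, there are $m>n$ and a morphism $h\colon A_m\to B$ with $gh=f\pi^m_n$.

The *projective Fraïssé limit* is $\mathbb A=\varprojlim A_n$, where $xRy$ means that $x_nRy_n$ for all $n$. Up to isomorphism, it does not depend on the generic sequence.

**Corollary 9** (Solecki). *The category $\mathcal D$ is a projective Fraïssé class. On its limit, $R$ is an equivalence relation, and $\mathbb A/R$ is homeomorphic to the geometric realization $|\mathbf A|$. The homeomorphism sends the class of $x$ to a point whose carrier in $\mathbf A$ is $\bigcup_n\operatorname{sp}(x_n)$.*

*Proof.* The category is countable up to isomorphism, and its maps are onto on faces. Every object maps to $\mathbf A$ by welds, so Theorem A gives the first assertion.

We build a generic sequence with $A_0=\mathbf A$ and bonding maps in $\mathcal N$. At even steps we meet the countably many requirements (2), one at a time, using Theorem A. Requirement (1) follows from (2) with $A=A_0$. At an odd step $n$, let $A_{n+1}$ be the second barycentric subdivision of $A_n$. Its vertices are the nonempty chains $c$ of nonempty faces of $A_n$. Choose a vertex $\iota(\sigma)$ in each such face $\sigma$, and put $\pi^{n+1}_n(c)=\iota(\min c)$. This is a composite of two neat welds, since barycentric subdivision stars all nonempty faces in downward order.

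Realize each $A_n$ as a subdivision of $|\mathbf A|$ by starring at barycentres. The mesh tends to $0$. Let $O_n(v)$ be the open star of $v$ in $A_n$, that is, the set where the barycentric coordinate of $v$ is positive. Under a weld, the open star of a vertex lies in the open star of its image. Hence
$$O_{n+1}(v)\subseteq O_n(\pi^{n+1}_n v).$$
At odd steps even the closure of the left side lies in the right side. Indeed, a vertex $c'$ equal or adjacent to $c$ lies in the relative interior of the face $\max c'\supseteq\min c$, so its coordinate at $\iota(\min c)$ is positive.

For $x\in\mathbb A$, the set $\bigcap_nO_n(x_n)=\bigcap_n\overline{O_n(x_n)}$ is therefore a single point $\phi(x)$. Since $x_n\to\phi(x)$ uniformly in $x$, the map $\phi$ is continuous. Its image is compact, and it is dense because the bonding maps are surjective. So $\phi$ is onto.

Two open stars in $A_n$ meet exactly when their vertices are $R$-related. As the mesh tends to $0$, it follows that $xRy$ if and only if $\phi(x)=\phi(y)$. Thus $R$ is an equivalence relation, and $\phi$ induces a homeomorphism $\mathbb A/R\to|\mathbf A|$.

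Finally, $\operatorname{sp}(x_n)$ is the carrier in $\mathbf A$ of the point $x_n$. It is contained in the carrier of $\phi(x)$ because $\phi(x)\in O_n(x_n)$. It contains that carrier for large $n$ because $x_n\to\phi(x)$. ∎

## References

[AP] K. Adiprasito and I. Pak, *All triangulations have a common stellar subdivision*, Invent. Math. (2026).

[Al] J. W. Alexander, *The combinatorial theory of complexes*, Ann. of Math. 31 (1930), 292–320.

[GZ] P. Gabriel and M. Zisman, *Calculus of Fractions and Homotopy Theory*, Springer, 1967.

[IS] T. Irwin and S. Solecki, *Projective Fraïssé limits and the pseudo-arc*, Trans. Amer. Math. Soc. 358 (2006), 3077–3096.

[K] W. Kubiś, *Fraïssé sequences: category-theoretic approach to universal homogeneous structures*, Ann. Pure Appl. Logic 165 (2014), 1755–1811.

[PS] A. Panagiotopoulos and S. Solecki, *The generic combinatorial simplex*, arXiv:2001.00908.

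[S] S. Solecki, *Simplicial complexes, stellar moves, and projective amalgamation*, arXiv:2503.14825.
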